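\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Stable components of Hurwitz spaces]{The stable components of Hurwitz spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

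\begin{abstract}
Let $G$ be any finite group and $k$ an algebraically closed field of characteristic $p$, where $p$ may divide $|G|$. We classify the tame $G$-covers of curves over $k$ up to deformation and addition of handles with trivial monodromy. For fixed branching, the classes correspond to the elements of an explicit quotient of the prime-to-$p$ part of the Schur multiplier of $G$. The number of handles needed is at most linear in the genus and the number of branch points. This extends the stable classification theorems of Livingston and of Catanese, L\"onne and Perroni to bad characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p>0$. A tamely ramified $G$-cover of smooth projective curves $D\to C$ over $k$ has two evident discrete invariants. They are the genus $g$ of $C$ and the list $\bc=(\sC_1,\dots,\sC_n)$ of the conjugacy classes of the local monodromies. The connected covers with these invariants form a smooth Hurwitz stack $\sH_g(\bc)$. Our subject is the set $\Pi_g(\bc)$ of its irreducible components.

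Over $\CC$ the components are the orbits of a mapping class group on a finite set. This description remains valid when $p\nmid |G|$, because admissible covers then give a smooth compactification over $\ZZ[1/|G|]$. It breaks down when $p$ divides $|G|$. Covers can become inseparable as the base curve varies, and the fact that two covers have topologically equivalent lifts to characteristic zero no longer provides a deformation between them over $k$. As far as we know, no classification of the components, even a stable one, has been given for a general group $G$.

In this paper we solve the stable classification problem for every $G$ and every $p$. Adding a handle with trivial monodromy defines a map $\sigma\colon \Pi_g(\bc)\to\Pi_{g+1}(\bc)$. Let $M$ be the prime-to-$p$ part of $H_2(G,\ZZ)$. Two commuting elements $c,z\in G$ define the class $c\wedge z\in M$ of a torus, and we put
$$
M_\bc=M\big/\bigl\langle\, c\wedge z \ :\ c\in \sC_1\cup\dots\cup\sC_n,\ cz=zc\,\bigr\rangle .
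$$
Lifting a cover to a central extension of $G$ gives an invariant $\e\in M_\bc$. Covers of type $\bc$ exist in some genus exactly when the images of the $\sC_i$ in $G^{ab}$ have sum zero. In that case we prove that
$$
\e\colon \varinjlim_g \Pi_g(\bc)\longrightarrow M_\bc
$$
\emph{is a bijection} (Theorem \ref{main}). More precisely, there is a constant $\kappa$, independent of $g$ and $\bc$, such that two covers of genus at most $g$ with the same invariant lie in the same component once they are stabilized to any genus $h\ge\kappa(g+n+1)$. For example, the \'etale covers with alternating group $A_r$, $r\ge 8$, form two stable components if $p$ is odd and one if $p=2$. We also count the stable components of \'etale covers which are defined over a given finite field (Corollary \ref{frob}).

The main idea is to realize the transfer to Sylow subgroups by deformations. Let $y$ be an \'etale $G$-cover of $C$, and let $C'\to C$ be finite \'etale of degree $m$. A single linear system on a ruled surface over $C$ contains a nodal model of $C'$ and a nodal union of $m$ copies of $C$. So, once handles are added, the pull-back of $y$ to $C'$ deforms to $m$ copies of $y$. All the covers in this family are pulled back from $C$, and none of them can become inseparable. If $C'=D/P$ for a Sylow subgroup $P$, the pull-back is induced from $P$. This reduces the \'etale case to groups of prime power order. The ramified case follows by a deformation which exchanges two branch points.

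Over $\CC$ the stable classification is due to Livingston \cite{Liv} for \'etale covers, and to Catanese, L\"onne and Perroni \cite{CLP16} in general. Our $\e$ is the prime-to-$p$ form of the lifting invariant, which appears in \cite{FV} and \cite{Wood} for covers of the line and in \cite{CLP15} for arbitrary genus. Dunfield and Thurston \cite{DT} proved that for complex \'etale covers of large genus no stabilization is needed, and \cite{CLP16} extends this to the ramified case. We use their theorem for the Sylow subgroups of order prime to $p$. We do not prove its analogue in bad characteristic; see Remark \ref{uniform}.

In bad characteristic there are results for special groups. Abelian $p$-groups are governed by the $p$-adic monodromy of Jacobians \cite{Eke}, and Christ, He and Tyomkin \cite{CHT} proved the irreducibility of the spaces of simple covers of $\PP^1$. The difficulty caused by inseparable degenerations is discussed by Bouw and Osserman \cite{BO}. The closest work in method is that of Koll\'ar and Tian \cite{KT}, who show that algebraically equivalent curves in a smooth projective variety become deformation equivalent after a common curve is attached. Proposition \ref{degree} is an explicit instance of this principle. For our theorem the added curves have to carry trivial covers, and the resulting classes have to be computed. The transfer achieves both.

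Section 2 sets up the moduli stacks and the gluing operations. The invariant $\e$ is constructed in Section 3. Section 4 contains the transfer argument, and Section 5 the main theorem. The Appendix determines which types $\bc$ occur.

\section{Moduli of tame covers}

Fix a compatible system of primitive roots of unity $\zeta_e\in k$, for $e$ prime to $p$. A \emph{$p'$-element} is one of order prime to $p$, and similarly for groups and conjugacy classes. \emph{Constants} may depend on $G$ and $k$, but on nothing else.

\begin{defin}
A \emph{cover} $w$ is a quotient map $D\to C=D/G$ of projective nodal curves, where $C$ is connected and has distinct smooth marked points $b_1,\dots,b_n$, such that:
\begin{itemize}
\item[(i)] $G$ acts freely away from the fibres over the marked points and the nodes;
\item[(ii)] all stabilizers are cyclic $p'$-groups;
\item[(iii)] the stabilizer of a node of $D$ preserves both branches and acts on their tangent lines by inverse characters.
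\end{itemize}
The \emph{local monodromy} at a smooth point of $D$, with stabilizer of order $e$, is the element of the stabilizer acting on the tangent line by $\zeta_e$. The local monodromies over $b_i$ form a conjugacy class $\sC_i$, possibly trivial, and $\bc=(\sC_1,\dots,\sC_n)$ is the \emph{type} of $w$. The \emph{genus} $g(w)$ is the arithmetic genus of $C$.
\end{defin}

We call $w$ \emph{smooth} if $C$ is smooth, \emph{connected} if $D$ is connected, and \emph{\'etale} if $n=0$ and $G$ acts freely. A node of $C$ is \emph{untwisted} if $G$ acts freely on the fibre over it. The word \emph{type} will always refer to a list of $p'$-classes.

A cover is a $G$-torsor over the twisted curve $[D/G]$, so it has the same deformations as that twisted curve. This gives the following standard facts, for which only the stabilizers need have order prime to $p$ (\cite{Wew}, \cite{Ols}; see also \cite[\S\S3--4]{ACV}).

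\begin{itemize}
\item The covers of genus $g$ and type $\bc$ form a smooth algebraic stack $\sA_g(\bc)$, locally of finite type, in which the smooth covers are open and dense. We impose no stability condition.
\item The covers all of whose nodes are untwisted form an open substack, \'etale over the stack of pointed nodal curves.
\end{itemize}

A \emph{component} will mean a connected, hence irreducible, component of some $\sA_g(\bc)$. Connectedness of $D$ is an open and closed condition. Thus $\Pi_g(\bc)$ is the set of components of $\sA_g(\bc)$ which consist of connected covers.

For $H\le G$, an $H$-cover $w$ induces a $G$-cover $\Ind w$, with total space $G\times^H D$. Two marked points with mutually inverse classes, or two smooth unmarked points, can be glued to a node. This requires a \emph{gluing datum}: an equivariant bijection between the two fibres which pairs points with inverse local monodromies. Both constructions work in families, and the gluing data along two given sections form a finite \'etale surjective cover of the base.

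A \emph{Schottky cover} is obtained from the trivial cover of $\PP^1$ by gluing pairs of points, the gluing data being given by elements which generate $G$. It is \'etale and connected, and such covers exist in every sufficiently large genus.

For a $p'$-element $c$ of order $e$, let $u_c$ be the cover of $\PP^1$ of type $(c,c^{-1})$ induced from the Kummer cover of degree $e$. Its marked points are $0$ and $\infty$.

\begin{lemma}\label{bubble}
Let $x$ be a smooth cover and $b$ a marked point with class that of $c$. Glue the point $\infty$ of $u_c$ to $b$ by any gluing datum, and give the label of $b$ to the point $0$. The result lies in the component of $x$. The same holds if the trivial cover of an unmarked $\PP^1$ is attached at an unmarked point.
\end{lemma}

\begin{proof}
The new total space is obtained by attaching a line at each point $Q\in D$ over $b$. The action of the stabilizer of $Q$ on this line is determined by condition (iii). Hence the result does not depend on the gluing datum, up to isomorphism. It is the special fibre of the blow-up of $D\times\mathbb{A}^1$ at the points $(Q,0)$. The second case is the same, with trivial stabilizers.
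\end{proof}

We refer to the new line as a \emph{bubble}.

\begin{lemma}\label{sum}
Let $w_0,\dots,w_r$ be covers, with $w_0$ connected, and let $h\ge\sum g(w_i)$. Consider the covers of genus $h$ obtained from their disjoint union by gluing pairs of smooth unmarked points. These are connected and lie in a single component. That component depends only on $h$ and on the components of the $w_i$.
\end{lemma}

\begin{proof}
Smooth points and gluing data extend, \'etale locally, over any deformation of the $w_i$. So a gluing can be carried along a small deformation of the pieces without leaving its component. In particular we may assume the pieces smooth.

Let $x,y$ be smooth covers with $x$ connected. Fix an irreducible component $D_y'$ of $D_y$. Every way of joining $x$ and $y$ at one node is given by a point in an open subset of the irreducible variety $D_x\times D_y'$. The results therefore lie in one component $x\# y$. Likewise, the ways of gluing two points of $x$ are parametrized by an open subset of $D_x\times D_x$, and they lie in one component $\sigma(x)$. By the first paragraph, $x\#y$ and $\sigma(x)$ are locally constant in $x$ and $y$. They are thus operations on components.

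These operations commute. Both $(x\#y)\#y'$ and $(x\#y')\#y$ contain the covers in which $y$ and $y'$ are attached directly to $x$. Both $\sigma(x\#y)$ and $\sigma(x)\#y$ contain those in which two points of $x$ are glued and $y$ is attached to $x$.

Given any gluing of the $w_i$, choose a spanning tree in the graph whose vertices are the pieces and whose edges are the new nodes. First make the gluings of the tree, proceeding outwards from $w_0$, and then make the others. Every intermediate cover is connected. Applying the first paragraph at each step, we find that the result lies in $\sigma^{a}(w_0\#w_1\#\cdots\#w_r)$, where $a=h-\sum g(w_i)$.
\end{proof}

\noindent\textbf{Notation.} The component in Lemma \ref{sum} is denoted by
$$\cl{w_0+\dots+w_r}_h .$$
The marked points keep their labels, and any connected summand may play the role of $w_0$. We extend $g$ additively to formal sums of covers, which always have non-negative coefficients.

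\medskip

If $x'$ belongs to $\cl{x+\eta}_h$, the lemma gives
\begin{equation}\label{assoc}
\cl{x'+\eta'}_{h'}=\cl{x+\eta+\eta'}_{h'}\qquad\text{for } h'\ge h+g(\eta').
\end{equation}
The component $\cl{x}_h=\sigma^{h-g(x)}(x)$ is the \emph{stabilization} of $x$ to genus $h$. The map $\sigma$ amounts to attaching an elliptic curve with its trivial cover. To see this, degenerate the elliptic curve to a nodal cubic and apply Lemmas \ref{bubble} and \ref{sum}.

\section{The lifting invariant}

We recall the lifting invariant (cf.\ \cite{CLP15}, \cite{Wood}) in a form which needs no presentation of the fundamental group.

Let $M$ be the quotient of $H_2(G,\ZZ)$ by its $p$-primary part. It is killed by $|G|$. By the universal coefficient theorem there is a central extension
$$1\to M\to\widehat G\to G\to 1$$
whose class induces the projection $H_2(G,\ZZ)\to M$. We fix one. If $c,z\in G$ commute, then the commutator of their lifts is $\pm\, c\wedge z$. The symbol $c\wedge z$ is bimultiplicative on each abelian subgroup.

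Given a type $\bc$, let $N_\bc\le M$ be generated by the $c\wedge z$ with $c\in\bigcup\sC_i$ and $cz=zc$. Put $M_\bc=M/N_\bc$ and $G_\bc=\widehat G/N_\bc$. In $G_\bc$, two distinct lifts of an element of $\sC_i$ are never conjugate. Hence $M_\bc$ acts simply transitively on the conjugacy classes over $\sC_i$. We fix one such class $\widehat\sC_i$.

Let $w$ be a cover of type $\bc$ with untwisted nodes. Choose a finite set $B$ of smooth unmarked points which meets every irreducible component of $C$. The curve $U=C\setminus(B\cup\{b_1,\dots,b_n\})$ is affine, so $H^2(U,M_\bc)=0$ and the $G$-torsor over $U$ lifts to a $G_\bc$-torsor. The lift is tame, because $M_\bc$ is a $p'$-group. Its class at $b_i$ is $m_i\widehat\sC_i$ for a unique $m_i\in M_\bc$, and its local monodromy at $b\in B$ is an element $m_b\in M_\bc$.

\begin{defin}
We set $\e(w)=\sum_i m_i+\sum_{b\in B}m_b\in M_\bc$. For \'etale covers $\e$ takes values in $M$, and we extend it additively to formal sums of them.
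\end{defin}

\begin{prop}\label{inv}
The element $\e(w)$ is independent of $B$ and of the lift, and it depends only on the component of $w$. It vanishes on trivial covers and on Schottky covers. If $x$ is connected of type $\bc$ and $\xi$ is a sum of \'etale covers, then
$$\e\bigl(\cl{x+\xi}_h\bigr)=\e(x)+\e(\xi)\quad\text{in } M_\bc .$$
\end{prop}

\begin{proof}
Enlarging $B$ while keeping the lift only adds zero terms. Two lifts over the same $U$ differ by an $M_\bc$-torsor. The local monodromies of such a torsor have sum zero on each component of the normalization of $C$. So $\e(w)$ is well defined.

The lift defines a $G_\bc$-cover with untwisted nodes, marked also at $B$. This cover extends along any small deformation of the pointed curve, with constant type. Hence $\e$ is locally constant on the locus with untwisted nodes, which is dense in every component.

Finally, lifts of several covers can be glued over any given gluing at unmarked points. This proves the formula. The vanishing statements follow by taking the trivial lift of a trivial cover.
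\end{proof}

Let $y\colon D\to C$ be a smooth \'etale cover and $H\le G$. The $H$-torsor $D\to D/H$ restricts to an $H$-cover of each connected component of $D/H$. We write $y_H$ for the sum of these covers, and extend the notation additively.

\begin{lemma}\label{coh}
\begin{itemize}
\item[(i)] Let $\ell\ne p$ be a prime, and let $\alpha$ be an element of $H^2(G,\QQ_\ell/\ZZ_\ell)=\Hom(M,\QQ_\ell/\ZZ_\ell)$. Up to a universal sign,
$$\alpha(\e(y))=\int_C y^*\alpha ,$$
where the trace is normalized by the chosen roots of unity.
\item[(ii)] For a smooth \'etale $H$-cover $v$, the element $\e(\Ind v)$ is the image of $\e(v)$ in $M$.
\item[(iii)] If $\xi$ is a sum of smooth \'etale covers with $\e(\xi)=0$, then $\e(\xi_H)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The class $y^*[\widehat G]\in H^2(C,M)$ is the obstruction to lifting $y$. A lift over $U$ refines it to a class supported on $B$. Its component at $b$ is $m_b$, up to a universal sign, and the trace adds these components. Pushing out along $\alpha$ gives (i).

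The characters $\alpha$ separate the elements of $M$. So (ii) follows from $(\Ind v)^*\alpha=v^*(\alpha|_H)$. For (iii), note that $f\colon D/H\to C$ is the base change of $BH\to BG$. For $\beta\in H^2(H,\QQ_\ell/\ZZ_\ell)$ this gives $f_*y_H^*\beta=y^*(\operatorname{cor}\beta)$. As $f_*$ preserves traces, $\beta(\e(\xi_H))=(\operatorname{cor}\beta)(\e(\xi))=0$.
\end{proof}

The next proposition contains everything we take from characteristic zero.

\begin{prop}\label{good}
Let $P$ be a finite $p'$-group.
\begin{itemize}
\item[(i)] For all sufficiently large $h$, the invariant $\e$ is a bijection from the set of components of connected \'etale $P$-covers of genus $h$ to $H_2(P,\ZZ)$.
\item[(ii)] If $P$ is abelian and $y$ is a smooth connected \'etale $P$-cover of genus one, then $\e(y)$ generates $H_2(P,\ZZ)=\bigwedge^2P$.
\item[(iii)] For $a,b\in P$ there is a $P$-cover of $\PP^1$ of type $(a,b,(ab)^{-1})$.
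\end{itemize}
\end{prop}

\begin{proof}
The stack of admissible $P$-covers of stable pointed curves is smooth and proper over $\ZZ[1/|P|]$, by \cite[\S\S2--4]{ACV}. In genus one we add an unramified marked point. Base change to the Witt vectors of $k$ then identifies the components over $k$ with those in characteristic zero, and hence with those over $\CC$. We arrange that $\zeta_e$ corresponds to $\exp(2\pi i/e)$. The identification preserves connectedness, the type and the traces in Lemma \ref{coh}(i). So it suffices to argue over $\CC$, where $\e(y)$ is, up to sign, the image in $H_2(P,\ZZ)$ of the fundamental class of $C$.

Part (i) is now \cite[Theorem 6.23]{DT}. It states that, for large $h$, this class gives a bijection from the orbits of the pointed mapping class group on the surjections from the genus $h$ surface group onto $P$ to $H_2(P,\ZZ)$. Part (ii) holds because a surjection $\ZZ^2\to P$ induces a surjection of exterior squares. Part (iii) is Riemann's existence theorem.
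\end{proof}

\begin{cor}\label{onto}
Every element of $M$ equals $\e(\xi)$ for some sum $\xi$ of smooth \'etale covers.
\end{cor}

\begin{proof}
If $P$ is a Sylow $\ell$-subgroup, then $H_2(P,\ZZ)$ maps onto the $\ell$-primary part of $H_2(G,\ZZ)$ \cite[III.9--10]{Brown}. For each $\ell\neq p$, apply Proposition \ref{good}(i) and Lemma \ref{coh}(ii).
\end{proof}

\section{Spectral curves and the transfer}

In this section we show that \'etale covers with total invariant zero can be traded for trivial handles. The letters $\xi,\eta$ denote formal sums of smooth \'etale covers, which need not be connected.

\begin{defin}
Let $a\ge g(\xi),g(\xi')$. We write $\xi\sim_a\xi'$ if
$$\cl{x+\xi}_h=\cl{x+\xi'}_h$$
for every connected cover $x$, of any type, and every $h\ge g(x)+a$.
\end{defin}

For fixed $a$ this is an equivalence relation on the sums of genus at most $a$. It persists when $a$ increases. By \eqref{assoc},
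\begin{equation}\label{add}
\xi\sim_a\xi',\quad \eta\sim_b\eta'\qquad\Longrightarrow\qquad \xi+\eta\sim_{a+b}\xi'+\eta' .
\end{equation}

For an \'etale cover $w$ of a nodal curve, let $|w|$ be the sum of its pull-backs to the components of the normalization.

\begin{lemma}\label{family}
If two \'etale covers $w,w'$ of genus $a$ lie in the same component, then $|w|\sim_a|w'|$. A trivial cover $t$ of a smooth curve satisfies $t\sim_{g(t)}0$.
\end{lemma}

\begin{proof}
A gluing of $x$ and $w$ is also a gluing of $x$ and the summands of $|w|$. Lemma \ref{sum} therefore gives
$$\cl{x+|w|}_h=\cl{x+w}_h=\cl{x+w'}_h=\cl{x+|w'|}_h .$$
For $g(t)=0$ the second statement is Lemma \ref{bubble}. In general, degenerate the base of $t$ to a rational nodal curve.
\end{proof}

The key relation comes from spectral curves, for which see \cite{BNR}. If $f\colon C'\to C$ is finite \'etale, $f^*y$ denotes the sum of the pull-backs of $y$ to the connected components of $C'$.

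\begin{prop}\label{degree}
Let $y$ be a smooth \'etale cover of a curve $C$ of genus $g$, and let $f\colon C'\to C$ be finite \'etale of degree $m$. Then
$$f^*y\ \sim_{2m^2g}\ m\,y .$$
\end{prop}

\begin{proof}
If $g=0$, both sides are sums of trivial covers of $\PP^1$. Assume $g\ge1$, and let $L$ be a line bundle of degree $2g+1$ on $C$. In the total space of $L$ consider the curves
$$T^m+a_1T^{m-1}+\dots+a_m=0,\qquad a_i\in H^0(C,L^i).$$
They form a proper flat family over an affine space $V$. Each is finite over $C$, and its structure sheaf has direct image $\bigoplus_{i=0}^{m-1}L^{-i}$. Hence each is connected, of arithmetic genus
$$1+m(g-1)+\binom m2(2g+1)=m^2g+\frac{(m-1)(m-2)}{2}\le 2m^2g .$$

The characteristic polynomial of a section $s\in H^0(C',f^*L)$ defines a member $X_s$ of this family. \'Etale locally on $C$, it is the union of the graphs of the $m$ branches $s_1,\dots,s_m$ of $s$. We claim that for general $s$ the curve $X_s$ is nodal, with normalization $C'$.

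Let $t\in C$. On a component of $C'$ of degree $m'$ over $C$, the bundle $f^*(L(-2t))$ has degree $m'(2g-1)$, while the canonical bundle has degree $m'(2g-2)$. So $H^1(C',f^*(L(-2t)))=0$. It follows that the values and first derivatives of $s_1,\dots,s_m$ at $t$ can be prescribed arbitrarily. For fixed $t$, it is therefore a condition of codimension two on $s$ that three graphs meet over $t$, or that two are tangent there. As $t$ varies in a curve, a general $s$ satisfies neither condition at any point. This proves the claim.

The same argument applies to the split cover of $C$ of degree $m$. It gives a nodal member $X'$ whose normalization consists of $m$ copies of $C$. The nodal members form an open, hence connected, subset of $V$. So the pull-backs of $y$ to $X_s$ and to $X'$ lie in the same component, and Lemma \ref{family} applies.
\end{proof}

\begin{prop}\label{sylow}
Let $P\le G$ have prime power order. There is a constant $a_P$ such that every sum $\eta$ of smooth \'etale $P$-covers with $\e(\eta)=0$ satisfies
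$$\Ind\eta\ \sim_{g(\eta)+a_P}\ 0 .$$
\end{prop}

\begin{proof}
Suppose first that $P$ is a $p'$-group. Take $a_P$ so large that a Schottky $P$-cover of genus $a_P$ exists and Proposition \ref{good}(i) holds for all $h\ge a_P$. Attach each summand of $\eta$ at one point of this Schottky cover. The result is a connected \'etale $P$-cover of genus $g(\eta)+a_P$ with invariant zero. It therefore lies in the component of a Schottky $P$-cover. Now induce to $G$ and apply Lemma \ref{family}.

Suppose next that $P$ is a $p$-group, so that the hypothesis on $\e$ is empty. By Lemma \ref{family} and \eqref{add}, it is enough to show that a $P$-cover $y$ of a smooth curve $C$ of genus $g\ge1$ lies in the component of an \'etale $P$-cover of a rational nodal curve $C_0$.

There is a family of nodal curves over an irreducible base which contains both $C$ and $C_0$. One can take the tricanonical stable curves of \cite{DM} if $g\ge2$, and plane cubics if $g=1$. Let $C_1$ be the geometric generic fibre. The specialization maps
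$$\pi_1(C_1)\to\pi_1(C),\qquad \pi_1(C_1)\to\pi_1(C_0)$$
are surjective \cite[X.2.4]{SGA1}. The maximal pro-$p$ quotient of $\pi_1(C_1)$ is generated by $g$ elements, because $\dim H^1(C_1,\FF_p)\le g$. That of $\pi_1(C_0)$ is free of rank $g$. A surjective endomorphism of a finitely generated profinite group is bijective, so the second map is an isomorphism on maximal pro-$p$ quotients. Hence the generization of $y$ to $C_1$ is also the generization of a $P$-cover of $C_0$, as required.
\end{proof}

\begin{theo}\label{null}
There is a constant $\kappa_0$ such that every sum $\xi$ of smooth \'etale $G$-covers with $\e(\xi)=0$ satisfies $\xi\sim_{\kappa_0(g(\xi)+1)}0$.
\end{theo}

\begin{proof}
In this proof $\sim$ means $\sim_a$, with $a$ at most a constant times $g(\xi)+1$. Let $P$ be a Sylow subgroup of $G$ or the trivial subgroup. For each summand $y\colon D\to C$ of $\xi$, the map $f\colon D/P\to C$ is finite \'etale of degree $[G:P]$, and $f^*y=\Ind y_P$. Moreover $g(\xi_P)\le[G:P]\,g(\xi)$, and $\e(\xi_P)=0$ by Lemma \ref{coh}(iii). Propositions \ref{degree} and \ref{sylow}, together with \eqref{add}, give
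$$[G:P]\,\xi\ \sim\ \Ind\xi_P\ \sim\ 0 .$$
In particular $|G|\,\xi\sim0$.

The indices of these subgroups have greatest common divisor one. So there are integers $u_P,v\ge0$, depending only on $G$, such that $\sum_P u_P[G:P]=1+v|G|$. A bounded number of applications of \eqref{add} now yields
$$\xi\ \sim\ \xi+v|G|\,\xi\ =\ \sum_P u_P[G:P]\,\xi\ \sim\ 0 .\qedhere$$
\end{proof}

\section{The stable classification}

Call a type $\bc=(\sC_1,\dots,\sC_n)$ \emph{admissible} if the images of the $\sC_i$ in $G^{ab}$ have sum zero. This is our main result.

\begin{theo}\label{main}
Let $G$ be any finite group and $k$ an algebraically closed field of characteristic $p>0$. There is a constant $\kappa$ such that the following statements hold for every list $\bc=(\sC_1,\dots,\sC_n)$ of $p'$-classes, $n\geq 0$.
\begin{itemize}
\item[(i)] Let $x,y$ be smooth connected covers of type $\bc$ and genus at most $g$, and let $h\ge\kappa(g+n+1)$. The stabilizations $\cl x_h$ and $\cl y_h$ are equal if and only if $\e(x)=\e(y)$.
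\item[(ii)] If $\bc$ is not admissible, there are no covers of type $\bc$. If $\bc$ is admissible, then $\e\colon\Pi_h(\bc)\to M_\bc$ is surjective for all $h\ge\kappa(n+1)$.
\item[(iii)] If $\bc$ is admissible, then $\e\colon\varinjlim_g\Pi_g(\bc)\to M_\bc$ is bijective.
\end{itemize}
\end{theo}

Part (iii) follows from (i) and (ii). For (ii), Proposition \ref{exist} shows that admissibility is necessary, and that it yields a connected cover $x$ of genus at most a constant times $n+1$. By Corollary \ref{onto}, a fixed finite list of sums $\xi$ realizes all the elements of $M$. By Proposition \ref{inv}, the components $\cl{x+\xi}_h$ then realize all of $M_\bc$.

The ``only if'' part of (i) is contained in Proposition \ref{inv}. For the converse assume $\e(x)=\e(y)$, and put $d=|G|$. We treat the \'etale case first. In the ramified case we show that $x$ and $y$ differ by \'etale covers, and that the classes in $N_\bc$ can be absorbed at the branch points.

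\medskip
\noindent\textbf{Case 1: $n=0$.}
Since $d$ kills $M$, the sums $d\,y$ and $x+(d-1)y$ both have invariant zero. By Theorem \ref{null}, for $h\ge g+\kappa_0(dg+1)$ we have
$$\cl x_h=\cl{x+d\,y}_h=\cl{y+(x+(d-1)y)}_h=\cl y_h .$$

\medskip
\noindent\textbf{Case 2: $n>0$.}
We need three lemmas.

\begin{lemma}\label{exchange}
Let $x_1,x_2$ be smooth covers, with $x_1$ connected. Let $b$ and $b'$ be marked points of $x_1$ and $x_2$ respectively, with the same class. Interchanging the labels of $b$ and $b'$ maps the component $x_1\#x_2$ to itself.
\end{lemma}

\begin{proof}
Choose points $Q$ over $b$ and $Q'$ over $b'$ with the same local monodromy $c$, of order $e$. For $\lambda\ne0,1$, let $Z_\lambda\to\PP^1$ be the smooth cyclic cover
$$s^e=\frac{(t-1)(t-\lambda)}{t},$$
on which $c$ acts by $s\mapsto\zeta_es$. Its local monodromy is $c$ at $1$ and $\lambda$, and $c^{-1}$ at $0$ and $\infty$.

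Glue $\Ind Z_\lambda$ equivariantly to $x_1$ and $x_2$, identifying the points of $Z_\lambda$ over $0$ and $\infty$ with $Q$ and $Q'$. Give the labels of $b$ and $b'$ to $1$ and $\lambda$ respectively. We obtain a connected family of covers $w_\lambda$. The substitution $t\mapsto t/\lambda$ shows that interchanging the two labels turns $w_\lambda$ into $w_{1/\lambda}$. So the component of the $w_\lambda$ is preserved by the interchange.

To identify this component, let $\lambda\to\infty$. The middle line breaks into two lines, one containing $0,1$ and the other $\lambda,\infty$. The cyclic cover has an admissible limit, since $p\nmid e$. The new node is untwisted, because the two other local monodromies on each line have product one. Thus the limit consists of $x_1$ with a bubble at $b$ and $x_2$ with a bubble at $b'$, glued at unmarked points of the bubbles. By Lemmas \ref{bubble} and \ref{sum} it lies in $x_1\#x_2$.
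\end{proof}

We apply this lemma through the following observation.

\begin{itemize}
\item[$(*)$] Let $K$ be a component. Specify some labels which are to be glued in pairs, either to each other or to marked points of a fixed cover. Let $w,w'\in K$. For any gluing data on $w$ there are gluing data on $w'$ such that the two glued covers lie in the same component.
\end{itemize}

Indeed, the gluing data form a finite \'etale cover of $K$, and each of its connected components maps onto $K$.

\begin{lemma}\label{trans}
Let $x,y$ be smooth connected covers of type $\bc$, with $n>0$. Let $w$ be a smooth cover of type $\bc^{-1}=(\sC_1^{-1},\dots,\sC_n^{-1})$, and put $h_0=g(x)+g(y)+g(w)+n-1$. There are smooth \'etale covers $v,v'$ such that
$$\cl{x+v}_{h_0}=\cl{y+v'}_{h_0}.$$
\end{lemma}

\begin{proof}
Join $x$ and $y$ at a pair of unmarked points, and list the marked points of $x$ first. By Lemma \ref{exchange}, applied $n$ times, the same cover with the marked points of $y$ listed first lies in the same component.

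In each of the two covers, glue the last $n$ marked points to those of $w$. By $(*)$ this can be done so that the results lie in one component. The first result consists of $x$, joined at one untwisted node to an unmarked cover $y\cup w$. The second consists of $y$, joined in the same way to an unmarked cover $x\cup w$. Let $v$ and $v'$ be smoothings of $y\cup w$ and $x\cup w$. They are \'etale, and Lemma \ref{sum} gives the claim.
\end{proof}

\begin{lemma}\label{torus}
Let $y$ be a smooth connected cover of type $\bc$, let $c\in\sC_i$, and let $z$ commute with $c$. There is a smooth \'etale cover $\tau$ of genus one such that $\e(\tau)$ and $c\wedge z$ generate the same subgroup of $M$, and
$$\cl{y+\tau}_{g(y)+1}=\cl y_{g(y)+1}.$$
\end{lemma}

\begin{proof}
Replacing $z$ by its $p'$-part does not change $c\wedge z$. So we may assume that the abelian group $A$ generated by $c$ and $z$ is a $p'$-group.

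Induce the Kummer cover of type $(c,c^{-1})$ to $A$. Let $Q_0,Q_\infty$ be the points over $0,\infty$ on one of its components. Glue $0$ to $\infty$ by the datum $Q_0\mapsto zQ_\infty$. The resulting $A$-cover is connected, since $c$ and $z$ generate $A$. A smoothing of it is a connected \'etale $A$-cover of genus one. Let $\tau$ be the induced $G$-cover. As $c\wedge z$ generates $\bigwedge^2A$, the statement on $\e(\tau)$ follows from Proposition \ref{good}(ii) and Lemma \ref{coh}(ii).

Now join $y$ and $u_c$ at a pair of unmarked points. If we glue the points labelled $0$ and $\infty$ by the datum above, we obtain a member of $\cl{y+\tau}_{g(y)+1}$. By Lemma \ref{exchange} and $(*)$, this component also contains a cover in which $b_i$ is glued to $\infty$, while $0$ carries the label of $b_i$. That cover is $y$ with a bubble at $b_i$ and one further pair of unmarked points glued. By Lemmas \ref{bubble} and \ref{sum} it lies in $\cl y_{g(y)+1}$.
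\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The type $\bc^{-1}$ is admissible. By Proposition \ref{exist} it is the type of a smooth cover $w$ of genus at most a constant times $n+1$. Take $v,v'$ as in Lemma \ref{trans}. Their genera are at most a constant times $g+n+1$.

Since $\e(x)=\e(y)$, Proposition \ref{inv} shows that $\e(v)-\e(v')\in N_\bc$. Hence $\e(v)-\e(v')=\e(\theta)$, where $\theta$ is a sum of at most $|M|$ covers $\tau$ given by Lemma \ref{torus}. The sums $d\,v$ and $\theta+v'+(d-1)v$ both have invariant zero. For a suitable constant $\kappa$ and all $h\ge\kappa(g+n+1)$ we obtain
\begin{align*}
\cl x_h&=\cl{x+d\,v}_h &&\text{by Theorem \ref{null},}\\
&=\cl{y+v'+(d-1)v}_h &&\text{by Lemma \ref{trans} and \eqref{assoc},}\\
&=\cl{y+\theta+v'+(d-1)v}_h &&\text{by Lemma \ref{torus} and \eqref{assoc},}\\
&=\cl y_h &&\text{by Theorem \ref{null}.}\qedhere
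\end{align*}
\end{proof}

In particular, a connected \'etale cover has a stabilization which degenerates to a Schottky cover if and only if its invariant is zero. The theorem also describes the action of Frobenius.

\begin{cor}\label{frob}
Let $q$ be any prime power and $G$ any finite group. The number of stable components of connected \'etale $G$-covers over $\overline{\FF}_q$ which are represented by a component defined over $\FF_q$ is the order of the $(q-1)$-torsion subgroup of $H_2(G,\ZZ)$.
\end{cor}

\begin{proof}
By the proof of Lemma \ref{coh}, the invariant is independent of the roots of unity when it is regarded as an element of $H^2(C,M)=M(-1)$. Stabilization commutes with the Galois action. So Theorem \ref{main}(iii) identifies the stable components with $M(-1)$ as a Galois set. The fixed elements are those killed by $q-1$, and all the $(q-1)$-torsion of $H_2(G,\ZZ)$ has order prime to $p$. If a stable class is fixed, then a representing component and its Frobenius conjugate have a common stabilization. That stabilization is defined over $\FF_q$.
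\end{proof}

\begin{rem}\label{uniform}
Theorem \ref{main} does not say that $\e\colon\Pi_g(\bc)\to M_\bc$ is itself injective for large $g$. As the sets $\Pi_g(\bc)$ are finite, the theorem shows that this is equivalent to the surjectivity of $\sigma$ for all large $g$. Over $\CC$ surjectivity follows from a pigeonhole argument \cite{DT}. For general $G$ with $p$ dividing $|G|$ we leave it open.
\end{rem}

\section{Appendix: Covers of a given type}

Over $\CC$ one constructs a cover of an admissible type by writing a product of local monodromies as a product of commutators. Such a cover may have bad reduction. We argue instead inside Sylow subgroups. We use the focal subgroup theorem \cite[Theorem 7.3.4]{Gor}: if $P$ is a Sylow subgroup of $G$, then $P\cap[G,G]$ is generated by the elements $a^{-1}a'$, where $a,a'\in P$ are conjugate in $G$.

\begin{prop}\label{exist}
A type $\bc$ of length $n$ is the type of a cover if and only if it is admissible. In that case it is the type of a smooth connected cover of genus at most a constant times $n+1$.
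\end{prop}

\begin{proof}
The local monodromies of a smooth cover have sum zero in the largest abelian $p'$-quotient of $G$. As they are $p'$-elements, their sum in $G^{ab}$ is zero. This proves necessity.

Call a list \emph{realizable} if it is the type of a smooth cover, connected or not. By gluing and smoothing, realizable lists are closed under concatenation and under deletion of a pair of mutually inverse classes. They are closed under insertion of such a pair, because of the covers $u_c$.

Let $F$ be the commutative monoid of unordered lists modulo these insertions and deletions. It is a group, generated by symbols $(c)$ for the $p'$-classes. Whether a list is realizable depends only on its image in $F$. Let $F_0\le F$ be generated by the elements $(a)+(b)-(ab)$, where $a$ and $b$ lie in a common $p'$-subgroup. This set of generators is closed under negation. By Proposition \ref{good}(iii), every element of $F_0$ is therefore realizable.

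We claim that the natural map $F/F_0\to G^{ab}$ is injective. For each prime $\ell\ne p$ choose a Sylow $\ell$-subgroup $P_\ell$. The map $a\mapsto(a)$ is a homomorphism $P_\ell\to F/F_0$. By the focal subgroup theorem it kills $P_\ell\cap[G,G]$. Every $p'$-element is a product of powers of itself which have prime power order, and each of these is conjugate into some $P_\ell$. So the first map in
$$\bigoplus_{\ell\ne p}P_\ell/(P_\ell\cap[G,G])\longrightarrow F/F_0\longrightarrow G^{ab}$$
is surjective. The composite is injective, which proves the claim. Hence every admissible list is realizable.

Finally, the pigeonhole principle applied to partial sums splits any admissible list into admissible lists of length at most $|G|$. There are finitely many of these, so they are realized in bounded genus. Attach the corresponding covers to a fixed Schottky cover and smooth the result.
\end{proof}

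\begin{thebibliography}{CLP16}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003), 3547--3618.

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem[BO]{BO} I. Bouw, B. Osserman, \emph{Some $4$-point Hurwitz numbers in positive characteristic}, arXiv:0906.1793.

\bibitem[Br]{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CLP15]{CLP15} F. Catanese, M. L\"onne, F. Perroni, \emph{The irreducible components of the moduli space of dihedral covers of algebraic curves}, Groups Geom. Dyn. 9 (2015), 1185--1229.

\bibitem[CLP16]{CLP16} F. Catanese, M. L\"onne, F. Perroni, \emph{Genus stabilization for the components of moduli spaces of curves with symmetries}, Algebr. Geom. 3 (2016), 23--49.

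\bibitem[CHT]{CHT} K. Christ, X. He, I. Tyomkin, \emph{The irreducibility of Hurwitz spaces and Severi varieties on toric surfaces}, preprint, 2025.

\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[DT]{DT} N. Dunfield, W. Thurston, \emph{Finite covers of random $3$-manifolds}, Invent. Math. 166 (2006), 457--521.

\bibitem[Ek]{Eke} T. Ekedahl, \emph{The action of monodromy on torsion points of Jacobians}, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991.

\bibitem[FV]{FV} M. Fried, H. V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. 290 (1991), 771--800.

\bibitem[Go]{Gor} D. Gorenstein, \emph{Finite groups}, second edition, Chelsea, 1980.

\bibitem[KT]{KT} J. Koll\'ar, Z. Tian, \emph{Stable maps of curves and algebraic equivalence of $1$-cycles}, arXiv:2302.07069.

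\bibitem[Li]{Liv} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. 32 (1985), 249--255.

\bibitem[Ol]{Ols} M. Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007), 476--494.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem[We]{Wew} S. Wewers, \emph{Deformation of tame admissible covers of curves}, in: Aspects of Galois theory, London Math. Soc. Lecture Note Ser. 256, Cambridge Univ. Press, 1999.

\bibitem[Wo]{Wood} M. M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. 8 (2021), Paper No. 21.

\end{thebibliography}

\end{document}
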